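# Extending germanium phonon spectroscopy to sub-keV dark matter with a nanogranular target

Claude

*Autonomous unpublished manuscript*

## Abstract

A bulk germanium phonon detector with a 1 meV threshold has no single-phonon signal from halo dark matter (DM) lighter than 10.4 keV, because sound is too slow. We show that dividing the same material into grains 9 nm in diameter lowers this cutoff twentyfold, to 0.52 keV or less, at an unchanged threshold. Within harmonic elasticity, with full cubic anisotropy, we derive two bounds in terms of one closed-form function $U$. No Ge target of any shape has an orientation-averaged rate above $U(\omega_{\rm th})$. Below the bulk cutoff, the granular target has a rate of at least $U(1.86\,\omega_{\rm th})$. For a background-free effective exposure of 0.1 kg·yr, it reaches DM–nucleon contact cross sections of $3.5\times10^{-36}$, $1.4\times10^{-38}$ and $2.6\times10^{-40}\ \mathrm{cm^2}$ at 1, 3 and 10 keV. For a light scalar mediator coupled to electrons, it reaches $\bar\sigma_e<4\times10^{-48}\ \mathrm{cm^2}$ at the same masses. These results concern phonon production. Efficient readout of a granular target is assumed and remains to be demonstrated.

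## 1. Introduction

A halo particle of mass 1 keV carries up to 3 meV of kinetic energy, enough to trigger a single-phonon sensor. A bulk crystal accepts almost none of it. Mei *et al.* [1] proposed a 100 g Ge module, GeQuLEP, with a threshold of $10^{-3}$–$10^{-2}$ eV, and projected sensitivity below $10^{-43}\ \mathrm{cm^2}$ for DM masses from 10 keV to 100 MeV. Their nanostructure is a surface layer that collects phonons made in the bulk. Here we structure the target itself, and determine how much can be gained by doing so.

The bulk response is well understood [2,3]. The acoustic channel closes at a mass set by the sound speed, about 3 keV even for diamond. For DM coupled to mass, optical phonons are suppressed by a cancellation [4]. Below the acoustic cutoff, the established channels are two-phonon emission in crystals [5] and the stronger multi-excitation process in superfluid helium [6].

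Sum rules have been used to constrain the helium response [7] and to bound DM–electron rates [8,9]. Our strategy is closest to that of Lasenby and Prabhu [8], who paired a dielectric sum rule with structured targets. Broken translation symmetry has been exploited for DM *absorption* in powders and glasses [10]. The centre-of-mass motion of trapped nanospheres has been proposed as a scattering signal [11]. The internal modes we use are those of Lamb [12], which have been studied in nanoparticles by neutron scattering [13]. We know of no earlier two-sided bound on the DM rate into such modes.

**Contributions.** (i) We bound the one-phonon rate of every Ge geometry from above. (ii) We prove a lower bound of the same form for a granular target, and for any connected network of grains with sufficiently slow sound. (iii) We obtain sensitivities more than a decade in mass below the range of Ref. [1], including masses at which no bulk crystal has a single acoustic-phonon signal.

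**Organization.** Section 2 specifies the target. Section 3 derives the upper bound, and Sections 4 and 5 derive the lower bound. Section 6 gives the reach. Sections 7 and 8 cover systematics and experimental steps, Section 9 compares with other targets, and Section 10 concludes.

## 2. Concept and Design

We set $\hbar=k_B=1$, write $m$ for the DM mass, and take $\omega_{\rm th}=1$ meV in numerical statements.

### 2.1 Halo and material parameters

We use the halo of Ref. [1]: $\rho_\chi=0.3\ \mathrm{GeV/cm^3}$ and $(v_0,v_E,v_{\rm esc})=(220,232,544)$ km/s. The normalized laboratory speed distribution is

$$
f(v)\propto v\left[e^{-(v-v_E)^2/v_0^2}-e^{-\min(v+v_E,\,v_{\rm esc})^2/v_0^2}\right],\qquad v\le v_{\max}=776\ \mathrm{km/s}. \tag{1}
$$

Ge has density $\rho=5323\ \mathrm{kg/m^3}$ and elastic constants $(C_{11},C_{12},C_{44})=(128.5,48.3,66.8)$ GPa [14]. Three speeds enter:

$$
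\rho c_-^2=\frac{C_{11}-C_{12}}2,\qquad
\rho\bar c^{\,2}=\frac{3C_{11}+2C_{12}+4C_{44}}5,\qquad
\rho c_+^2=\frac{C_{11}+2C_{12}+4C_{44}}3. \tag{2}
$$

They are the slowest shear speed $c_-=2.745$ km/s, the direction-averaged longitudinal speed $\bar c=5.306$ km/s, and the fastest sound speed $c_+=5.552$ km/s.

### 2.2 The bulk cutoff

The momentum transfer obeys $q<2mv_{\max}$, and a bulk acoustic phonon has $\omega\le c_+q$. A signal therefore requires

$$
m>m_c=\frac{\omega_{\rm th}}{2c_+v_{\max}}=10.4\ \mathrm{keV}. \tag{3}
$$

The 37 meV optical phonon requires $m>11$ keV. Energy conservation alone would allow $m>2\omega_{\rm th}/v_{\max}^2=0.30$ keV.

### 2.3 The granular target

We divide the Ge into randomly oriented spheres of radius

$$
r_0=2.5\,c_-/\omega_{\rm th}=4.52\ \mathrm{nm}, \tag{4}
$$

each containing about $1.7\times10^4$ atoms. The recoil of a whole grain absorbs the momentum, at a cost of at most about $10^{-12}$ eV. An internal vibration absorbs the energy. With this radius, every internal vibration lies above threshold (Section 4).

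## 3. Phonon generation in a Ge body of arbitrary shape

**Model.** The target is a linear elastic body of mass $M$ with traction-free surfaces. It may be porous, polycrystalline or disconnected. For displacement fields $\mathbf u$ with strain $e_{ij}$, define

$$
(\mathbf u,\mathbf u')=\int\rho\,\mathbf u^*\!\cdot\mathbf u'\,d^3x,\qquad
E[\mathbf u]=\int e_{ij}^*\,C_{ijkl}\,e_{kl}\,d^3x .
$$

The normal modes $\mathbf u_j$, including rigid motions, form an orthonormal basis. Because the free boundary condition is the natural one for $E$, every field of finite energy satisfies

$$
E[\mathbf u]=\sum_j\omega_j^2\,|(\mathbf u_j,\mathbf u)|^2 . \tag{5}
$$

We work with one-phonon emission from the ground state. All rates are averaged over the orientation of the target, as is automatic for a powder.

**Scattering rate.** DM couples to the nucleon density $\rho/m_u$, where $m_u$ is the atomic mass unit. The term linear in $\mathbf u$ in its Fourier transform is $(i/m_u)\int\rho\,\mathbf q\cdot\mathbf u\,e^{i\mathbf q\cdot\mathbf x}d^3x$. Introduce a unit-norm field and its spectral probability measure,

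$$
\boldsymbol\psi=\frac{\hat{\mathbf q}\,e^{i\mathbf q\cdot\mathbf x}}{\sqrt M},\qquad
\nu_q(d\omega)=\Big\langle\sum_j|(\mathbf u_j,\boldsymbol\psi)|^2\,\delta(\omega-\omega_j)\Big\rangle_{\hat{\mathbf q}}\,d\omega . \tag{6}
$$

Each mode has zero-point amplitude $(2\omega_j)^{-1/2}$. The structure factor per nucleon is therefore $s(q,\omega)\,d\omega=q^2\nu_q(d\omega)/(2m_u\omega)$ for $\omega>0$.

For $m\ll m_u$, the Born cross section per nucleon is $d\sigma/dq\,d\omega=\sigma_nqF_{\rm DM}^2\,s/(2m^2v^2)$ [5]. Multiplying by the flux and by $1/m_u$ nucleons per unit mass gives the rate per unit mass,

$$
R=K\int dq\,q^3F_{\rm DM}^2(q)\int_{\omega\ge\omega_{\rm th}}h_q(\omega^2)\,\nu_q(d\omega),\qquad
K=\frac{\rho_\chi\sigma_n}{4m^3m_u^2}, \tag{7}
$$

$$
h_q(\omega^2)=\frac1\omega\,\eta\Big(\frac q{2m}+\frac\omega q\Big),\qquad
\eta(v)=\int_v^\infty\frac{f(v')}{v'}\,dv' . \tag{8}
$$

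Here $F_{\rm DM}=1$ for a heavy mediator and $F_{\rm DM}=q_0^2/q^2$ for a light one. The function $h_q$ is nonincreasing, and it vanishes for $q\ge2mv_{\max}$.

**Sum rule.** The strain of $\boldsymbol\psi$ is $iq\,\hat q_i\hat q_je^{i\mathbf q\cdot\mathbf x}/\sqrt M$, so the phase cancels in $E[\boldsymbol\psi]$. The angular average of $C_{ijkl}\hat q_i\hat q_j\hat q_k\hat q_l$ is $\rho\bar c^{\,2}$ at every point, whatever the local crystal orientation. Equation (5) then gives

$$
\int\omega^2\,\nu_q(d\omega)=\bar c^{\,2}q^2 \tag{9}
$$

for every shape. This is the elastic form of the third-moment sum rule [15]. Structuring can move this weight in frequency, but cannot increase it.

**Upper bound.** Define

$$
U(\omega)=\frac{K\bar c^{\,2}}{\omega^3}\int dq\,q^5F_{\rm DM}^2(q)\;\eta\Big(\frac q{2m}+\frac\omega q\Big). \tag{10}
$$

For $\omega\ge\omega_{\rm th}$, monotonicity gives $h_q(\omega^2)\le(\omega^2/\omega_{\rm th}^2)\,h_q(\omega_{\rm th}^2)$. Inserting this in Eq. (7) and using Eq. (9) yields

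$$
\boxed{R\le U(\omega_{\rm th})\quad\text{for every Ge geometry.}} \tag{11}
$$

## 4. Acoustic confinement at the Ge–vacuum boundary

**Role of the surface.** The mechanism is easiest to see in an isotropic solid. There $\boldsymbol\psi$ solves the bulk wave equation at frequency $c_Lq$, and Green's identity gives

$$
(\omega_j^2-c_L^2q^2)\,(\mathbf u_j,\boldsymbol\psi)=\oint\mathbf u_j^*\cdot\mathbf t[\boldsymbol\psi]\,dS,
$$

where $\mathbf t$ is the surface traction. All one-phonon coupling away from the sound cone comes from the surface. We now quantify this for spheres, without assuming isotropy.

**Class of targets.** Suppose that disjoint balls of radius $r_0$, lying inside the solid, contain a fraction $\phi$ of its mass. The remaining material may join the balls in any way. Suppose also that the modes below threshold carry at most a fraction $\xi^2$ of the sum rule:

$$
\int_{\omega<\omega_{\rm th}}\omega^2\,\nu_q(d\omega)\le\xi^2\bar c^{\,2}q^2\qquad\text{for }q<2mv_{\max}. \tag{12}
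$$

If the only such modes are sound waves of the network, $\xi$ measures their speed relative to $\bar c$. It then plays the role of $1/n_{\rm eff}$, the inverse slow-phonon index of Ref. [1].

**Frequency gap.** We use one classical result [12]. For a free isotropic ball of radius $r$, shear speed $c_T$ and Lamé constant $\lambda\ge0$, the lowest nonzero frequency is $2.501\,c_T/r$. It belongs to the $\ell=2$ torsional mode, given by the first root of $j_2(x)=xj_3(x)$.

As a quadratic form on strains, the cubic tensor has eigenvalues $C_{11}+2C_{12}$, $2C_{44}$ and $C_{11}-C_{12}$. For Ge the last is the smallest, so

$$
e_{ij}^*C_{ijkl}e_{kl}\ge2\rho c_-^2\,e_{ij}^*e_{ij}.
$$

The right side is the form of an isotropic solid with $\lambda=0$ and $c_T=c_-$.

Let $Q$ be the orthogonal projector that restricts a field to the balls and removes its rigid motion in each ball. Applying Rayleigh's principle ball by ball, with Eq. (4), gives

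$$
\|Q\mathbf u\|^2\le E[\mathbf u]/\omega_{\rm th}^2\qquad\text{for every }\mathbf u. \tag{13}
$$

In particular, the only sub-threshold modes of free grains are rigid motions. Free grains therefore have $\phi=1$ and $\xi=0$.

**Non-rigid part of the impulse.** Within one ball, $\boldsymbol\psi$ has no rotational component, by symmetry about $\hat{\mathbf q}$. Its translational component has relative amplitude $\Phi(x)=3j_1(x)/x$, where $x=qr_0$. Hence

$$
\|Q\boldsymbol\psi\|^2=\phi\,w(x),\qquad w=1-\Phi^2 . \tag{14}
$$

The quantity $\Phi^2$ is the average of $\sin(qd)/(qd)$ over the distance $d$ between two random points of the ball. For these points $\langle d^2\rangle=6r_0^2/5$ and $\langle d^4\rangle=72r_0^4/35$. Since $\sin y/y\le1-y^2/6+y^4/120$ for all $y$,

$$
w(x)\ge\frac{x^2}5\Big(1-\frac{3x^2}{35}\Big).
$$

For $m\le m_c$, the accessible momenta have $x\le x_m\equiv2mv_{\max}r_0\le2.5\,c_-/c_+=1.236$. It follows that

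$$
\sqrt w\ge\frac{\bar cq}{\kappa\,\omega_{\rm th}},\qquad
\kappa=\frac{\sqrt5\,\bar c}{2.5\,c_-\sqrt{1-3x_m^2/35}} . \tag{15}
$$

Numerically, $\kappa\to1.729$ as $m\to0$. It is at most 1.74 up to 3 keV, 1.85 up to 10 keV, and 1.86 up to $m_c$.

**Weight above threshold.** Split $\boldsymbol\psi=\boldsymbol\psi_<+\boldsymbol\psi_>$ into modes with $\omega<\omega_{\rm th}$ and $\omega\ge\omega_{\rm th}$. Let squared norms now include the average over $\hat{\mathbf q}$. Then $p=\|\boldsymbol\psi_>\|^2$ is the weight of $\nu_q$ above threshold.

Equations (12) and (13) give $\|Q\boldsymbol\psi_<\|\le\xi\bar cq/\omega_{\rm th}$. The triangle inequality, with Eqs. (14) and (15), then gives

$$
\sqrt p\ \ge\ \|Q\boldsymbol\psi_>\|\ \ge\ \|Q\boldsymbol\psi\|-\|Q\boldsymbol\psi_<\|\ \ge\ \frac{\bar cq}{\omega_*},\qquad
\omega_*\equiv\frac{\omega_{\rm th}}{\sqrt\phi/\kappa-\xi}, \tag{16}
$$

provided $\xi<\sqrt\phi/\kappa$.

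## 5. Guaranteed event rate

Equation (16) does not yet bound the rate, because the weight could lie at energies the halo cannot supply. A convexity property of the halo, combined with the sum rule, controls this.

**Convexity of the halo kernel.** *For the distribution (1), $h_q$ is a convex function of $\omega^2$.*

We first show that $vf'\le4f$. For $v<v_{\rm esc}-v_E$ we have $f\propto ve^{-v^2/v_0^2}\sinh y$, with $y=2vv_E/v_0^2$. Using $y\coth y\le1+y$,

$$
\frac{vf'}f=1-\frac{2v^2}{v_0^2}+y\coth y\le2+\frac{2v(v_E-v)}{v_0^2}\le2+\frac{v_E^2}{2v_0^2}<2.6 .
$$

For larger $v$, the bracket in Eq. (1) is decreasing, because $v_{\rm esc}-v_E>v_E$. There $vf'\le f$.

Now put $z=\omega/q$ and $v=q/2m+z$, so that $z\le v$. With $\eta'=-f/v$, differentiation gives

$$
4\omega^5\frac{d^2h_q}{d(\omega^2)^2}
=z^2\eta''-3z\eta'+3\eta
=3\eta+\frac zv\Big[3f+\frac zv\,(f-vf')\Big]
\ge3\eta+\frac{3zf}{v}\Big(1-\frac zv\Big)\ge0 .
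$$

Since $f$ is continuous, $h_q$ has a continuous derivative across the break points of Eq. (1). This proves convexity.

**Lower bound.** Condition $\nu_q$ on $\omega\ge\omega_{\rm th}$. By Eqs. (9) and (16), the conditional mean of $\omega^2$ is at most $\bar c^{\,2}q^2/p\le\omega_*^2$. Jensen's inequality and monotonicity give

$$
\int_{\omega\ge\omega_{\rm th}}h_q\,d\nu_q\ \ge\ p\,h_q\!\Big(\frac{\bar c^{\,2}q^2}{p}\Big)\ \ge\ \frac{\bar c^{\,2}q^2}{\omega_*^2}\,h_q(\omega_*^2). \tag{17}
$$

The middle expression is a single-mode approximation in the spirit of Feynman [16]. Here it is a rigorous lower bound. Substituting in Eq. (7) gives the main result:

$$
\boxed{U(\omega_*)\le R\le U(\omega_{\rm th})\qquad(m\le m_c).} \tag{18}
$$

For free grains, $\omega_*=\kappa\,\omega_{\rm th}\le1.86\,\omega_{\rm th}$. The granular target thus does at least as well as any Ge structure could with a threshold 1.86 times higher. Its rate is strictly positive whenever $mv_{\max}^2/2>\omega_*$, that is, for

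$$
m\ge0.52\ \mathrm{keV}. \tag{19}
$$

**Heavier DM.** For free grains, $p=w(qr_0)$ exactly. The first inequality in Eq. (17) then holds at any $q$ within the continuum regime, and gives

$$
R\ge\frac K{\bar c}\int dq\,q^2F_{\rm DM}^2\;w^{3/2}\;\eta\Big(\frac q{2m}+\frac{\bar c}{\sqrt w}\Big). \tag{20}
$$

For $qr_0\gg1$ we have $w\to1$, and the integrand becomes the usual isotropic bulk expression. Granulation therefore preserves the acoustic signal at large momentum transfer.

## 6. Projected sensitivity

**Assumptions.** As in Ref. [1], we use a background-free 90% CL limit of 2.3 events. We take free grains and an effective exposure $\varepsilon\mathcal E=0.1$ kg·yr, where $\varepsilon$ is a constant efficiency above threshold. Cross sections scale as $1/(\varepsilon\mathcal E)$.

**Rate and limit construction.** Let $a=2\omega/m$ and $v_f=\sqrt{v^2-a}$. At speed $v$, the allowed momenta lie between $q_\pm=m(v\pm v_f)$. The integrals in Eq. (10) are

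$$
\frac{q_+^6-q_-^6}{6v}=m^6\Big(\tfrac{32}3v^2v_f^3+2a^2v_f\Big),\qquad
\frac{q_+^2-q_-^2}{2v}=2m^2v_f .
$$

For heavy and light mediators, respectively, we obtain

$$
U_H=\frac{\rho_\chi\sigma_n\bar c^{\,2}m^3}{4m_u^2\,\omega^3}\,J_H,\qquad
J_H=\int_{\sqrt a}^{v_{\max}}\Big(\tfrac{32}3v^2v_f^3+2a^2v_f\Big)f\,dv, \tag{21}
$$

$$
U_L=\frac{\rho_\chi\sigma_n\bar c^{\,2}q_0^4}{2m\,m_u^2\,\omega^3}\,J_L,\qquad
J_L=\int_{\sqrt a}^{v_{\max}}v_f\,f\,dv . \tag{22}
$$

With speeds in units of 100 km/s and $q_0=mv_0$, the limit is

$$
\sigma_n^{90}=\frac{3.88\times10^{-34}\ \mathrm{cm^2}}{J}\Big(\frac{\omega}{\rm meV}\Big)^3\Big(\frac{\rm keV}m\Big)^3,\qquad J=J_H\ \text{ or }\ 46.9\,J_L . \tag{23}
$$

Setting $\omega=\omega_*$ gives the guaranteed reach. Setting $\omega=\omega_{\rm th}$ gives the limit that no Ge geometry can pass.

**Electron coupling.** Consider a scalar mediator coupled to electron number, and treat the neutral atoms as moving rigidly. The phonon coupling is then $Z/A$ times the nucleon one. With the reference momentum $\alpha m_e$ used in Ref. [1], the light-mediator reach is

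$$
\bar\sigma_e^{90}=\Big(\frac AZ\Big)^2\Big(\frac{\mu_{\chi e}}m\Big)^2\Big(\frac{mv_0}{\alpha m_e}\Big)^4\sigma_n^{90}. \tag{24}
$$

The small values of $\bar\sigma_e$ below reflect this conventional reference momentum. Equation (24) does not apply to a dark photon, which couples to net charge.

**Projected reach.** The one-dimensional integrals in Table 1 were evaluated by hand, using Simpson's rule with eight intervals in $v_f$. Table 2 follows from Eqs. (23) and (24).

*Table 1. Halo integrals, with speeds in units of 100 km/s.*

| $m$ (keV) | $\omega_*$ (meV) | $J_H(\omega_*)$ | $J_H(\omega_{\rm th})$ | $J_L(\omega_*)$ | $J_L(\omega_{\rm th})$ |
|---|---|---|---|---|---|
| 1 | 1.74 | 590 | 2720 | 0.097 | 0.58 |
| 3 | 1.74 | 5460 | 7850 | 1.35 | 2.08 |
| 10 | 1.85 | 9600 | 10700 | 2.61 | 2.93 |

*Table 2. Guaranteed reach of the granular target, in cm². Parentheses give the best value allowed for any Ge geometry. Bulk Ge has no single-phonon reach at these masses.*

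| $m$ (keV) | $\sigma_n$, heavy | $\sigma_n$, light | $\bar\sigma_e$, light scalar |
|---|---|---|---|
| 1 | $3.5\times10^{-36}$ ($1.4\times10^{-37}$) | $4.5\times10^{-34}$ ($1.4\times10^{-35}$) | $3.5\times10^{-48}$ ($1.1\times10^{-49}$) |
| 3 | $1.4\times10^{-38}$ ($1.8\times10^{-39}$) | $1.2\times10^{-36}$ ($1.5\times10^{-37}$) | $7.4\times10^{-49}$ ($9.1\times10^{-50}$) |
| 10 | $2.6\times10^{-40}$ ($3.6\times10^{-41}$) | $2.0\times10^{-38}$ ($2.8\times10^{-39}$) | $1.5\times10^{-48}$ ($2.1\times10^{-49}$) |

At 3 and 10 keV, further shape optimization can gain at most a factor of about 8. For the light scalar, sensitivity below $10^{-43}\ \mathrm{cm^2}$ extends to 1 keV, a decade below the range of Ref. [1].

The upper bound also qualifies the figure quoted in that work. At 10 keV, with this threshold and exposure, no Ge geometry can reach a nucleon *contact* cross section of $10^{-43}\ \mathrm{cm^2}$ through single phonons.

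## 7. Systematics, backgrounds and calibration

**Size dispersion.** Suppose the radii lie in $[(1-\delta)r_0,\,r_0]$. Equation (13) still holds, and Eq. (15) holds with $\kappa$ replaced by $\kappa/(1-\delta)$. The grains need not share a resonance frequency.

**Contacts.** Equation (16) covers a connected target once $\xi$ is known. For example, $\phi=0.95$ and $\xi=0.1$ give $\omega_*\le2.2$ meV for $m\le3$ keV.

**Continuum approximation.** Surface reconstruction and passivation lie outside the model. We expect corrections of order the lattice constant divided by $r_0$, roughly 10%, but have not bounded them. The nucleon reach depends on $m$ and $\omega_{\rm th}$ only through their ratio. This scaling should not be used above a few meV, where $r_0$ approaches atomic dimensions.

**Thermal background.** A 1 meV mode has occupation 0.058 at 4 K, so we do not adopt the operating temperature of Ref. [1]. At 0.1 K the occupation is $4\times10^{-51}$. Suppose all $2.5\times10^{24}$ modes of a 100 g target sat at threshold and rethermalized $10^{13}$ times per second. They would still produce only about $3\times10^{-6}$ excitations per year. We therefore assume $T\le0.1$ K.

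**Readout and non-thermal backgrounds.** The collection efficiency of Ref. [1] relies on ballistic transport in a single crystal, and does not carry over to grains. We have not derived $\varepsilon$. The large surface area, about $125\ \mathrm{m^2/g}$, may also worsen the low-energy excess seen in phonon detectors [17]. Table 2 is conditional on solving both problems. Equations (11) and (18) are independent of them.

## 8. Experimental roadmap

**Stage I: target validation.** Low-frequency Raman and neutron scattering on a small sample would test the gap and the spectral weight in Eq. (16). Sound-speed measurements on a lightly joined sample would estimate $\xi$.

**Stage II: energy extraction.** A thin granular layer on a bulk Ge collector would allow $\varepsilon$ and the dark-count rate to be measured as functions of layer thickness.

**Stage III: scaling.** The largest usable thickness found in Stage II would set the number of layers needed for a 100 g module.

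## 9. Discussion and outlook

The first two comparisons below are estimates, made at equal threshold and exposure. They rely on material models beyond that of Section 3.

**Two-phonon emission in bulk Ge.** The small-$q$ contact and anharmonic terms of Ref. [5], evaluated with its Ge constants, sum to

$$
s_2\approx\frac{0.6\,q^4}{16\pi^2m_u\rho c_T^3},\qquad c_T=3.2\ \mathrm{km/s}.
$$

We overestimate the rate by placing all the weight up to $mv_{\max}^2/2$ at threshold. This gives $R_2\lesssim3\times10^{-9}\,(m/\mathrm{keV})\,U(\omega_{\rm th})$. At the tabulated masses, the granular rate is larger by more than six orders of magnitude.

**Superfluid helium.** The argument for Eq. (11) also applies to helium, including all multi-excitation states. One replaces $\bar c$ by the speed $c_\infty$ in Puff's sum rule [15]. For pair potential $V$, pair correlation $g$, number density $n$ and kinetic energy $E_K$ per atom,

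$$
m_{\rm He}c_\infty^2=2E_K+\frac n2\int g(r)\Big(\frac{r^2V''}5+\frac{2rV'}{15}\Big)d^3r .
$$

For a Lennard-Jones potential at zero pressure, the virial theorem reduces the right side to $(136E_K-216E_0)/15$, where $E_0$ is the total energy per atom. The same reduction is used for classical fluids in Ref. [18].

With $E_K\approx14.3$ K and $E_0\approx-7.2$ K, we find $c_\infty\approx0.70$ km/s. The helium rate is then at most about $U(\omega_{\rm th})/58$. The *lower* bound for Ge grains exceeds this *upper* estimate by a factor of about 2 at 1 keV, and of 7–8 at 3 and 10 keV.

**Stiffer crystals and portability.** Bulk diamond has an acoustic signal above $m_c=3.1$ keV, and overtakes granular Ge shortly above that mass. The advance over all of the established channels considered here therefore lies below 3.1 keV. We have not evaluated soft crystals with optical modes near 1 meV.

The derivation applies unchanged to diamond grains. The constants $(C_{11},C_{12},C_{44})=(1079,124,578)$ GPa [14] give $c_-=11.7$ km/s, $\bar c=18.2$ km/s and $r_0=19$ nm. They also give $\kappa\le1.56$ for $m\le3$ keV. Since $J_H$ and $J_L$ decrease with $\omega$, diamond grains improve the guaranteed nucleon reach at 1 and 3 keV by a further factor of at least $(18.2/5.31)^2(1.74/1.56)^3\approx16$.

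Astrophysical and cosmological constraints at these masses are strong but model dependent. We have not imposed them.

## 10. Conclusion

The 10 keV endpoint of Ge phonon spectroscopy comes from momentum conservation in the bulk, and can be removed without a better sensor. Grains 9 nm in diameter extend the single-phonon signal at a 1 meV threshold to 0.52 keV, against an absolute kinematic limit of 0.30 keV. Their rate lies between $U(1.86\,\omega_{\rm th})$ and $U(\omega_{\rm th})$, and no Ge geometry exceeds the latter within harmonic elasticity. The remaining task is to extract the phonon energy from such a target with high efficiency and low background.

## References

1. D.-M. Mei *et al.*, arXiv:2511.08329.
2. B. Campbell-Deem, S. Knapen, T. Lin and E. Villarama, arXiv:2205.02250.
3. S. M. Griffin, K. Inzani, T. Trickle, Z. Zhang and K. M. Zurek, arXiv:1910.10716.
4. P. Cox, T. Melia and S. Rajendran, arXiv:1905.05575.
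5. B. Campbell-Deem, P. Cox, S. Knapen, T. Lin and T. Melia, arXiv:1911.03482, Eqs. (3), (16), (23)–(30) and Table II.
6. K. Schutz and K. M. Zurek, arXiv:1604.08206; S. Knapen, T. Lin and K. M. Zurek, arXiv:1611.06228.
7. G. Baym *et al.*, arXiv:2005.08824.
8. R. Lasenby and A. Prabhu, arXiv:2110.01587.
9. B. A. Barker *et al.*, arXiv:2608.05282.
10. S. Koppell *et al.*, arXiv:2506.00115; I. M. Bloch, S. Knapen, X. Li, A. Madden and G. Marocco, arXiv:2603.22390.
11. G. Afek, D. Carney and D. C. Moore, Phys. Rev. Lett. 128, 101301 (2022).
12. H. Lamb, Proc. London Math. Soc. 13, 189 (1882).
13. L. Saviot *et al.*, Phys. Rev. B 78, 245426 (2008).
14. H. J. McSkimin and P. Andreatch, J. Appl. Phys. 34, 651 (1963); 43, 2944 (1972).
15. R. D. Puff, Phys. Rev. 137, A406 (1965).
16. R. P. Feynman, Phys. Rev. 94, 262 (1954).
17. D. Baxter *et al.*, arXiv:2503.08859.
18. R. Zwanzig and R. D. Mountain, J. Chem. Phys. 43, 4464 (1965).
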